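# A short proof of the relay scaling law for opportunistic network decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin, Mai, Jung and Yang showed that opportunistic network decoupling (OND) achieves $(L-1)K/L$ degrees of freedom in the $K\times N\times K$ channel with interfering half-duplex relays when $N=\omega(\mathsf{snr}^{3K-2})$. We give a short, self-contained proof. The main step is to add one extra relay. By symmetry it is selected with probability $2K/(N+1)$, and it would be selected more often than that if the protocol often left much interference. The proof treats both selection rounds at once and gives an explicit outage bound for every $N$ and SNR. We also show that the exponent $3K-2$ is sharp for this protocol.

## 1. Known results and what is new

The theorem is due to Shin, Mai, Jung and Yang [1, Theorem 1]. Lin, Shin and Jung [2] extended it to multi-antenna sources and destinations. With one stream per pair, their condition is again $N=\omega(\mathsf{snr}^{3K-2})$.

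The simplest proof I know is the one in [1]. It has four parts:

1. It expresses the distributions of the two scheduling metrics by incomplete gamma functions.
2. It bounds these near zero with a lemma adapted from Jung, Park and Shin [3].
3. It splits the relays into two disjoint pools and estimates minima of independent metrics in each pool.
4. It separately estimates the interference from the second relay set to the first.

The proof in Section 3 replaces all four parts by one symmetry argument. It needs no distribution of a sum or a minimum, no splitting of the relays, and no independence between the selected relays. It uses no cited result.

It also settles two points that the argument in [1] passes over.

- That argument treats each selected metric as a minimum of independent variables from its own pool. In the protocol, all pairs and both rounds compete for the same relays. We analyse the protocol itself.
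- The desired links must not be too weak. For $K\ge2$ their gains enter the relay's metrics for other pairs, so they are not independent of the selection. We bound them using the same observation that drives the symmetry argument.

The outage bound (Proposition 2) and the matching converse (Theorem 3) are new to my knowledge. The converse is not needed for the main proof.

The devices are borrowed from other fields. Adding one exchangeable element is the idea behind the sampling lemma of Gärtner and Welzl [4]. The monotonicity of greedy selection is familiar from auction theory [5]. Trade-offs between degrees of freedom and the number of candidates are known for single-hop opportunistic interference alignment; see Lee and Choi [6].

## 2. The model and the theorem

We use the model of [1]. There are $K\ge1$ source–destination pairs, $N\ge2K$ relays, and an odd number $L\ge3$ of transmission slots per block. The numbers $K$ and $L$ are fixed, and logarithms are to base 2. Write
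$$
\rho=\mathsf{snr},\qquad m=3K-2,\qquad d=\frac{(L-1)K}{L}.
$$

**Gains.** Let $a_{ik}$ be the power gain from source $k$ to relay $i$, and $b_{ik}$ the gain from relay $i$ to destination $k$. Let $c_{ij}=c_{ji}$ be the gain of the reciprocal link between relays $i$ and $j$. Under Rayleigh fading, the gains of distinct links are independent exponential variables of mean 1.

**Selection.** We call the scheduling metrics *bids*. In round $s\in\{1,2\}$, each pair $k$ is assigned a relay $\pi_s(k)$. The bid of relay $i$ for pair $k$ is
$$
U_{ik}=\sum_{l\ne k}(a_{il}+b_{il})\quad\text{in round 1},\qquad
V_{ik}=U_{ik}+\sum_{l=1}^K c_{i,\pi_1(l)}\quad\text{in round 2}.
$$
Thus $V_{ik}$ is a sum of $m$ gains.

Each round has $K$ steps. At each step, consider the bids of all relays not yet selected for all pairs not yet served in this round. The lowest bid wins, and its relay is assigned to its pair. In total, $2K$ distinct relays are selected.

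To break ties, give the relays independent uniform labels in $[0,1]$, independent of the gains. Prefer the smaller label, and then the smaller pair index. Ties have positive probability only in round 1 when $K=1$. There [1] picks an arbitrary relay, and by symmetry all choices made without looking at the gains perform alike.

**Rate.** The two relay sets alternate between listening and forwarding, and receivers treat interference as noise. For $i=\pi_s(k)$, the signal-to-interference-plus-noise ratios (SINRs) on the two hops are
$$
\gamma^{(1)}_{sk}=\frac{a_{ik}}{\rho^{-1}+\sum_{l\ne k}a_{il}+\sum_{l=1}^K c_{i,\pi_{3-s}(l)}},
\qquad
\gamma^{(2)}_{sk}=\frac{b_{ik}}{\rho^{-1}+\sum_{l\ne k}b_{\pi_s(l),k}}.
\tag{1}
$$
We call the $4K$ numerators the *desired gains*. As in [1, eq. (5)], the scheme achieves the sum rate
$$
R=\frac{L-1}{2L}\sum_{k=1}^K\sum_{s=1}^2\log\Bigl(1+\min\{\gamma^{(1)}_{sk},\gamma^{(2)}_{sk}\}\Bigr).
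\tag{2}
$$
If $\gamma$ denotes the smallest of the $4K$ SINRs, then $R\ge d\log(1+\gamma)$.

**Theorem 1** ([1, Theorem 1]). *If $N/\rho^{3K-2}\to\infty$ as $\rho\to\infty$, then OND achieves $d=(L-1)K/L$ degrees of freedom. Precisely, $R\ge(d-o(1))\log\rho$ with probability tending to 1, and $\liminf \mathbb E R/\log\rho\ge d$.*

We prove it through the following bound.

**Proposition 2.** *For all $N\ge2K$, $0<r\le\rho$ and $\delta>0$,*
$$
\Pr\Bigl(\gamma<\frac{\delta r}{6K^2}\Bigr)\le\frac{2K(1+r)^m}{N+1}+4K\delta .
$$

## 3. The proof

**Observation.** *The sequence of winners and winning bids does not change if we delete an unselected relay or increase a desired gain.*

Indeed, as long as the earlier steps are unchanged, either operation only removes or raises losing bids, so the next step is unchanged too. For the second operation, note that if $i=\pi_s(k)$, then $a_{ik}$ and $b_{ik}$ occur only in relay $i$'s bids for pairs other than $k$. None of those bids wins.

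**Step 1: the winning bids are small.** Let $B$ be the event that some winning bid exceeds $m/r$. On $B$, consider the first step at which this happens, and let $k$ be the pair served at that step.

Add a relay $0$ with fresh independent gains and label. Given the original network, which determines $k$ and $\pi_1$, the $m$ gains
$$
a_{0l},\ b_{0l}\quad(l\ne k),\qquad c_{0,\pi_1(l)}\quad(1\le l\le K)
$$
are all at most $1/r$ with probability $(1-e^{-1/r})^m\ge(1+r)^{-m}$.

If they are, the protocol run on all $N+1$ relays must select relay $0$. Otherwise, by the Observation, this run would coincide with the original one. A bid above $m/r$ would then win pair $k$ against relay $0$'s bid of at most $m/r$, which is impossible.

By symmetry, relay $0$ is selected with probability exactly $2K/(N+1)$. Hence, for every $r>0$,
$$
\Pr(B)\,(1+r)^{-m}\le\frac{2K}{N+1}.
\tag{3}
$$

**Step 2: the desired gains are not small.** Fix $s,k,i$, and condition on the labels and on all gains except $a_{ik}$. By the Observation, the set of values of $a_{ik}$ for which $\pi_s(k)=i$ is empty or a half-line with some left endpoint $\theta\ge0$. Conditioned to lie in this half-line, $a_{ik}$ is $\theta$ plus an exponential variable of mean 1. It is therefore below $\delta$ with probability at most $1-e^{-\delta}\le\delta$. Thus
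$$
\Pr\bigl(\pi_s(k)=i,\ a_{ik}<\delta\bigr)\le\delta\,\Pr\bigl(\pi_s(k)=i\bigr),
$$
and likewise for $b_{ik}$. Summing over $i,s,k$ gives
$$
\Pr(\text{some desired gain is below }\delta)\le4K\delta .
\tag{4}
$$

**Conclusion.** Every gain in a denominator of (1) is a term of a winning bid. An $a$ or $b$ term belongs to the winning bid of its own relay, and a $c$ term belongs to that of its round-2 endpoint. So outside $B$, every denominator is at most
$$
\frac1\rho+\frac{2Km}{r}\le\frac{6K^2}{r}.
$$
Together with (3) and (4), this proves Proposition 2.

Now take $r=\rho$ and $\delta=1/\log\rho$. If $N/\rho^m\to\infty$, then with probability tending to 1,
$$
R\ge d\log\frac{\rho}{6K^2\log\rho}=(d-o(1))\log\rho .
$$
Since $R\ge0$, the claim about $\mathbb ER$ follows. This proves Theorem 1. $\blacksquare$

The bound holds for all links at once. So every pair obtains $(L-1)/L$ degrees of freedom, using a code rate that can be fixed before the channel is seen.

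## 4. Supplement: the exponent is sharp

Proposition 2 gives the exact number of degrees of freedom for every polynomial growth rate of $N$.

**Theorem 3.** *If $\log N/\log\rho\to\alpha\in(0,\infty)$, then*
$$
\frac{R}{\log\rho}\longrightarrow\frac{(L-1)K}{L}\,\min\Bigl\{1,\frac{\alpha}{3K-2}\Bigr\}
$$
*in probability, and $\mathbb ER/\log\rho$ has the same limit.*

In particular, $N=\rho^{3K-2-o(1)}$ already suffices for the conclusion of Theorem 1, and no smaller exponent does. This converse concerns the OND rate (2). It makes no claim about other selection rules or receivers.

*Proof.* Put $\lambda=\log\rho$ and $q=\min\{\rho,N^{1/m}\}$. Then $\log q/\log\rho\to\min\{1,\alpha/m\}$.

*Lower bound.* Apply Proposition 2 with $r=q/\lambda$ and $\delta=1/\lambda$. The failure probability is at most
$$
2K\bigl(N^{-1/m}+\lambda^{-1}\bigr)^m+4K/\lambda\to0 .
$$
Hence $R\ge d\log\bigl(q/(6K^2\lambda^2)\bigr)$ with probability tending to 1. Since $R\ge0$, this gives the lower bound both in probability and in expectation.

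*Upper bound.* Put $t=m\lambda N^{-1/m}$ and $\eta=\lambda^{-m-1}$. By (3) with $r=N^{1/m}/\lambda$, all winning bids are at most $t$ with probability tending to 1.

Call a triple $(i,k,l)$ *exceptional* if relay $i$ is not selected in round 1, $V_{ik}\le t$, and $c_{i,\pi_1(l)}\le\eta t$. The labels and the gains $a,b$ determine round 1 and are independent of the gains $c$. Also, each gain is at most $x$ with probability at most $x$. Conditioning on the labels and on $a,b$ therefore shows that a fixed triple is exceptional with probability at most
$$
\Pr(U_{ik}\le t)\cdot t^{K-1}\cdot\eta t\le\eta\, t^m .
$$
So an exceptional triple exists with probability at most $NK^2\eta t^m=K^2m^m/\lambda\to0$.

Let $A=\max_{i,k}a_{ik}$. Then $\Pr(A>\lambda^2)\le NKe^{-\lambda^2}\to0$, because $N$ grows polynomially in $\rho$.

Thus, outside an event $E$ of probability $o(1)$, all winning bids are at most $t$, no triple is exceptional, and $A\le\lambda^2$. Every gain between the two selected relay sets then exceeds $\eta t\ge\lambda^{-m}N^{-1/m}$. By (1), every first-hop SINR is at most $\lambda^{m+2}q$. Hence
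$$
R\le d\log(1+\lambda^{m+2}q)\qquad\text{outside }E,
$$
which is the upper bound in probability.

For the expectation, note that $R\le d\log(1+\rho)+d\log(1+A)$ always holds, and
$$
\mathbb EA\le\int_0^\infty\min\{1,NKe^{-x}\}\,dx=1+\ln(NK).
$$
By Jensen's inequality,
$$
\mathbb E[R\,\mathbf 1_E]\le d\Pr(E)\log(1+\rho)+d\log\bigl(2+\ln(NK)\bigr)=o(\log\rho).
$$
This gives the upper bound in expectation. $\blacksquare$
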